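# Gamma-positivity and non-real zeros for lecture hall polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Stanley expressed the $h^*$-polynomial of a lecture hall simplex through descents of remainder vectors. We extend their formula to all coordinatewise dilations of alcoved polytopes, with a free shift parameter. Averaging over the shift gives an explicit nonnegative formula for the $\gamma$-vector in every Gorenstein case. This proves a 2016 conjecture of Brändén and Leander, and it proves the $\gamma$-positivity conjecture of Ferroni and Higashitani for alcoved polytopes. We also answer a question of Jochemko and Menon: lecture hall order polytopes of series-parallel posets need not have real-rooted $h^*$-polynomials.

## 1. Introduction

Let $s=(s_1,\dots,s_n)$ be a sequence of positive integers, and let $\Psi=\prod_i\{0,\dots,s_i-1\}$. Write $\operatorname{des}$ for the number of descents of a real sequence. Liu and Stanley [LS] showed that taking remainders is a bijection from the lattice points of the lecture hall parallelepiped to $\Psi$. They deduced that the simplex $0\le x_1/s_1\le\dots\le x_n/s_n\le1$ has $h^*$-polynomial (or $\delta$-polynomial)
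$$h^*(z)=\sum_{r\in\Psi}z^{\operatorname{des}(r_1/s_1,\dots,r_n/s_n,0)}. \tag{1}$$
An equivalent formula is due to Savage and Schuster [SS]. For $s=(1,\dots,n)$ one obtains the Eulerian polynomial.

A polynomial is *$\gamma$-positive with centre $D/2$* if it equals $\sum_{0\le j\le D/2}\gamma_jz^j(1+z)^{D-2j}$ with all $\gamma_j\ge0$. Such a polynomial is palindromic and unimodal.

### 1.1. The polytopes

Put $y_0=0$ and $s_0=1$. An *alcoved polytope* [LP] is an $n$-dimensional polytope $Q\subset\mathbb R^n$ in which each facet $e$ has an inequality of the form
$$y_v-y_u\ge c_e,\qquad u\ne v\text{ in }\{0,\dots,n\},\quad c_e\in\mathbb Z.$$
Let $Q_s=\{(s_1y_1,\dots,s_ny_n):y\in Q\}$. We allow half-open polytopes: each facet has a sign $\varepsilon_e=\pm1$, and the facets of sign $-1$ are removed.

We work in the coordinates $y$, with the lattice $\Lambda=\prod_i s_i^{-1}\mathbb Z$. The primitive facet functionals of the cone over $Q$, with respect to $\Lambda\times\mathbb Z$, are
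$$\varphi_e(y,t)=\operatorname{lcm}(s_u,s_v)\,(y_v-y_u-c_et).$$
Let $L(t)$ count the $y\in\Lambda$ such that $\varphi_e(y,t)\ge0$ for all $e$, with strict inequality when $\varepsilon_e=-1$. Then $h^*$ is defined by
$$\sum_{t\ge0}L(t)z^t=\frac{h^*(z)}{(1-z)^{n+1}}.$$

We will use the following condition.

**(G)** There is $(g,m)\in\Lambda\times\mathbb Z$ with $\varphi_e(g,m)=\varepsilon_e$ for every facet $e$.

For closed polytopes, (G) is the standard criterion for $Q_s$ to be Gorenstein, and it is equivalent to $h^*$ being palindromic [St; BG, Ch. 6].

Let $P$ be a labeled poset, that is, a partial order on $\{1,\dots,n\}$. Its order polytope is alcoved, with facets

- $y_x\ge0$ for $x$ minimal;
- $y_x\le1$ for $x$ maximal;
- $y_x\le y_{x'}$ for each cover relation $x\lessdot x'$.

Give the sign $-1$ to the covers with $x>x'$ as integers, and $+1$ to all other facets. The resulting $Q_s$ is the *lecture hall order polytope* $O(P,s)$ of Brändén and Leander [BL]. It is closed when $P$ is naturally labeled, and a naturally labeled chain gives the simplex in (1).

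The poset $P$ is *sign-ranked* if there is a function $\rho:P\to\mathbb Z$ that vanishes on minimal elements and for which $\rho(x')-\rho(x)$ is the sign of each cover $x\lessdot x'$.

### 1.2. Previous results

**Real-rootedness.** Savage and Visontai [SV] proved that (1) has only real zeros. Brändén and Leander [BL] extended (1) to all $O(P,s)$. They proved real-rootedness for ordinal sums of antichains with $s$ constant on each antichain. Jochemko and Menon [JM] recently proved it for rooted trees and arbitrary $s$. They ask whether it holds for all series-parallel posets, as it does for ordinary order polytopes by work of Wagner.

**Gamma-positivity.** Brändén [B] proved $\gamma$-positivity for sign-graded posets with $s\equiv1$, and Stembridge [Ste2] extended this to Coxeter cones.

For sign-ranked $P$ with $\rho\ge0$ and $s=\rho+1$, the poset analogue of $s=(1,\dots,n)$, Brändén and Leander proved that $h^*$ is palindromic. They conjectured that it is $\gamma$-positive [BL, Conjecture 5.3] and noted that this holds when $\rho\le1$.

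Ferroni and Higashitani [FH], motivated by Gal's conjecture, conjectured $\gamma$-positivity for every Gorenstein polytope with a regular flag unimodular triangulation. Alcoved polytopes have such triangulations.

**Unimodality.** This weaker property was known for Gorenstein alcoved polytopes [BR] and for reflexive $O(P,s)$ [GS]. For closed Gorenstein $O(P,s)$ it follows by combining [BS] and [APPS].

### 1.3. New results

The *alcoves* are the regions of the arrangement of hyperplanes $y_v-y_u\in\mathbb Z$. They are the open simplices
$$\Delta(a,\pi)=\{0<y_{\pi(1)}-a_{\pi(1)}<\dots<y_{\pi(n)}-a_{\pi(n)}<1\},\qquad a\in\mathbb Z^n,\ \pi\in\mathfrak S_n.$$
Let $\mathcal A$ be the set of alcoves contained in $Q$. For an order polytope, these have $a=0$ and $\pi$ a linear extension.

Assume (G), and put $S=s_1\cdots s_n$. Let $\nu_1,\dots,\nu_n$ be independent and uniform on $(-\frac1{4S},\frac1{4S})$. They serve only to break ties. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$. For $\Delta=\Delta(a,\pi)$ and $r\in\Psi$, set
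$$f_0=0,\qquad f_i=\Big\|\frac{r_v}{s_v}+\frac{g_v-ma_v}{2}+\nu_v\Big\|\quad\text{with }v=\pi(i),\qquad f_{n+1}=\Big\|\frac m2\Big\|.$$
Let $\operatorname{val}(\Delta,r)$ be the number of *valleys*, meaning indices $1\le i\le n$ with $f_{i-1}>f_i<f_{i+1}$.

**Theorem 1.** *Assume (G), and let $D=n+1-m$. Then*
$$h^*(z)=\sum_{0\le j\le D/2}\gamma_j\,z^j(1+z)^{D-2j},\qquad
\gamma_j=2^{2j-D}\sum_{\Delta\in\mathcal A}\sum_{r\in\Psi}\Pr\Big[\operatorname{val}(\Delta,r)=j+\Big\lfloor\frac{m-1}2\Big\rfloor\Big].$$
*In particular, $h^*$ is $\gamma$-positive.*

**Corollary 2.** *The $h^*$-polynomial is $\gamma$-positive for each of the following:*

1. *$O(P,\rho+1)$, for every sign-ranked $P$ with $\rho\ge0$. Thus the Brändén–Leander conjecture holds.*
2. *Every Gorenstein lecture hall order polytope, for arbitrary $s$.*
3. *Every Gorenstein alcoved polytope.*

Part 3 includes the polytope $\{|y_u-y_v|\le1\text{ for all edges }uv\}$ of any connected graph on $\{0,\dots,n\}$, which is the polar dual of its symmetric edge polytope. Cycles were treated in [OT]. Symmetric edge polytopes themselves need not be $\gamma$-positive [F].

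The method also applies without palindromicity.

**Theorem 3.** *Let $P$ be a labeled poset. Suppose that some $g\in\Lambda$ satisfies $\varphi_e(g,0)=\varepsilon_e$ for all facets of $O(P,s)$ through the origin. Suppose also that the intervals $(\frac{g_x}2,\frac{g_x}2+\frac1{s_x})$, for $x$ maximal, have a common point. Then $h^*$ is a sum of two $\gamma$-positive polynomials, possibly zero, whose centres differ by $\frac12$. Hence it is unimodal.*

*The hypotheses hold whenever $P$ is sign-ranked, $\rho\ge0$, and $s=k\rho+1$ for an integer $k\ge1$.*

For a chain, $s=k\rho+1$ gives the $1/k$-Eulerian polynomials, where such a decomposition was known; see [MMYY].

Finally, the question of Jochemko and Menon has a negative answer.

**Theorem 4.** *There are a naturally labeled series-parallel poset $P$ of width two and a sequence $s$ such that the $h^*$-polynomial of $O(P,s)$ has non-real zeros.*

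Width two is the smallest possible, by [SV].

## 2. A shifted descent formula

Call $(q,\tau)\in\mathbb R^n\times\mathbb R$ *admissible* if $0<\varepsilon_e\varphi_e(q,\tau)<1$ for every facet $e$. Call it *generic* if $q_v-q_u\notin\mathbb Q+\mathbb Q\tau$ for all $u\ne v$ in $\{0,\dots,n\}$, where $q_0=0$.

Write $\{x\}$ for the fractional part of $x$. To an alcove $\Delta(a,\pi)$ and a vector $r\in\Psi$, attach the word $\omega=(\omega_0,\dots,\omega_{n+1})$ given by
$$\omega_0=0,\qquad \omega_i=\Big\{\frac{r_v}{s_v}+q_v-\tau a_v\Big\}\quad\text{with }v=\pi(i),\qquad \omega_{n+1}=\{\tau\}. \tag{2}$$

**Proposition 5.** *For every $Q$, $s$, $\varepsilon$ and every generic admissible $(q,\tau)$,*
$$h^*(z)=z^{-\lfloor\tau\rfloor}\sum_{\Delta\in\mathcal A}\sum_{r\in\Psi}z^{\operatorname{des}\omega}.$$

For the lecture hall simplex, taking $0<q_1<\dots<q_n<\tau$ very small gives (1). The proof combines the remainder argument of [LS] with a generic shift, as in the irrational decompositions of Beck and Sottile [BeS].

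*Proof.* For $(y,t)\in\Lambda\times\mathbb Z$, put $Y=y+q$ and $T=t+\tau$. Since $\varphi_e(y,t)$ is an integer, admissibility shows that $(y,t)$ satisfies the inequality for $e$, weak or strict as required, if and only if $\varphi_e(Y,T)>0$.

The inequalities $\varphi_e\ge0$ define the cone over $Q\times\{1\}$. So the pairs $(y,t)$ counted by $\sum_t L(t)z^t$ are exactly those with $T>0$ and $Y/T\in\operatorname{int}Q$.

By genericity, $Y/T$ lies on no hyperplane $y_v-y_u\in\mathbb Z$. Hence each counted pair satisfies
$$0<X_1<\dots<X_n<T,\qquad X_i=Y_{\pi(i)}-Ta_{\pi(i)}, \tag{3}$$
for exactly one $\Delta(a,\pi)\in\mathcal A$. Conversely, every pair satisfying (3) for an alcove in $\mathcal A$ is counted.

Fix the alcove, and fix the remainders $r_v=s_vy_v\bmod s_v$. Since $ta\in\mathbb Z^n$, we can write
$$X_i=k_i+\omega_i,\qquad T=k_{n+1}+\omega_{n+1}$$
with integers $k_i$. The map $(y,t)\mapsto(k_1,\dots,k_{n+1})$ is a bijection from the pairs with remainder vector $r$ onto $\mathbb Z^{n+1}$, and $t=k_{n+1}-\lfloor\tau\rfloor$.

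Consecutive letters of $\omega$ are distinct by genericity. With $k_0=0$, condition (3) therefore says that, for $0\le i\le n$,
$$k_{i+1}-k_i\ge\begin{cases}1&\text{if }\omega_i>\omega_{i+1},\\0&\text{otherwise.}\end{cases}$$
Summing $z^t$ over these $n+1$ independent differences gives $z^{\operatorname{des}\omega-\lfloor\tau\rfloor}/(1-z)^{n+1}$. Now sum over $\Delta$ and $r$. ∎

## 3. Reflecting the remainders

We will choose the shift so that each letter of $\omega$ can be reflected independently. The next lemma is a probabilistic form of the sign-changing argument behind enriched $P$-partitions [Ste1, P].

**Lemma 6.** *Let $\omega_1,\dots,\omega_n$ be independent atomless random variables in $(0,1)$, with $1-\omega_i$ distributed as $\omega_i$. Let $\omega_0=0$, and let $\omega_{n+1}=\beta\in[0,1)$ be constant. Put $f_i=\|\omega_i\|$, and let $V$ be the number of valleys of $f$. Let $\chi=1$ if $\beta<\frac12$, and $\chi=0$ otherwise. Then almost surely*
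$$\mathbb E\big[z^{\operatorname{des}\omega}\mid f\big]=
\begin{cases}
z^{V}\left(\frac{1+z}2\right)^{n-2V}&\text{if }f_n<f_{n+1},\\[4pt]
z^{V+\chi}\left(\frac{1+z}2\right)^{n-1-2V}&\text{if }f_n>f_{n+1}.
\end{cases}$$

*Proof.* Almost surely, consecutive entries of $f$ are distinct. Call a letter *low* if it is less than $\frac12$, and *high* otherwise. Given $f$, the letters $\omega_1,\dots,\omega_n$ are independently low or high with probability $\frac12$.

The pair $(0,1)$ is never a descent. Assign each of the $n$ remaining pairs $(i,i+1)$ to its member with the smaller value of $f$. That member carries the larger of the two letters exactly when its letter is high. Therefore:

- a pair assigned to its left member is a descent exactly when that member is high;
- a pair assigned to its right member is a descent exactly when that member is low.

An index receives two pairs exactly when it is a valley. (Index 1 is never a valley, since $f_0=0$.) Of the two pairs at a valley, exactly one is a descent. Every other pair assigned to an index in $\{1,\dots,n\}$ is a descent with probability $\frac12$, independently of the rest.

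If $f_n<f_{n+1}$, there are $n-2V$ such pairs. Otherwise there are $n-1-2V$, and the last pair, which is assigned to $n+1$, contributes $\chi$ descents. ∎

**Proof of Theorem 1.** Take $q=g/2+\nu$ and $\tau=m/2$. We have $\varepsilon_e\varphi_e(g/2,m/2)=\frac12$ and $|\varphi_e(\nu,0)|<\frac12$. So $(q,\tau)$ is admissible, and it is almost surely generic. Choose $r\in\Psi$ uniformly and independently of $\nu$. Averaging Proposition 5 over $\nu$ gives
$$h^*(z)=S\,z^{-\lfloor\tau\rfloor}\sum_{\Delta\in\mathcal A}\mathbb E\,z^{\operatorname{des}\omega}. \tag{4}$$

Fix $\Delta(a,\pi)$. Since $g_v-ma_v\in s_v^{-1}\mathbb Z$, the coset
$$\tfrac12(g_v-ma_v)+s_v^{-1}\mathbb Z$$
is stable under negation. The letter $\omega_i$ with $\pi(i)=v$ is, modulo 1, a uniform element of this coset plus the symmetric variable $\nu_v$. Different letters depend on different pairs $(r_v,\nu_v)$. Hence Lemma 6 applies, with $V=\operatorname{val}(\Delta,r)$.

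If $m$ is odd, then $\beta=\frac12$, and the first case of the lemma holds almost surely. If $m$ is even, then $\beta=0$, and the second case holds with $\chi=1$. In both cases, setting $j=V-\lfloor(m-1)/2\rfloor$ gives
$$z^{-\lfloor m/2\rfloor}\,\mathbb E\big[z^{\operatorname{des}\omega}\mid f\big]=z^j\Big(\frac{1+z}2\Big)^{D-2j}.$$
The exponent $D-2j$ counts pairs in the proof of Lemma 6, so it is nonnegative. Values $j<0$ have probability zero, because nothing cancels in (4) and $h^*$ has no negative powers of $z$. Substituting into (4) gives the stated formula. ∎

**Proof of Theorem 3.** Let $\tau$ be a common point of the intervals. Take $q=g/2+\nu$, with the $\nu_v$ independent and uniform on a small interval $(-\eta,\eta)$.

For a facet through the origin, $\varepsilon_e\varphi_e(g/2,\tau)=\frac12$. For a facet $y_x\le1$, we have $\varphi_e(g/2,\tau)=s_x(\tau-g_x/2)\in(0,1)$. Thus $(q,\tau)$ is admissible for small $\eta$, and (4) holds.

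Every alcove in $\mathcal A$ has $a=0$, so the letters $\omega_1,\dots,\omega_n$ are again independent and symmetric. Split (4) according to the two cases of Lemma 6. As before, no negative powers occur. The two parts are $\gamma$-positive, with centres
$$\frac n2-\lfloor\tau\rfloor\qquad\text{and}\qquad\frac{n-1}2+\chi-\lfloor\tau\rfloor.$$
These differ by $\frac12$, so one of them is an integer. The coefficients of both parts weakly increase up to that integer and weakly decrease after it. Hence $h^*$ is unimodal.

Now let $P$ be sign-ranked with $\rho\ge0$, and let $s=k\rho+1$. Put
$$g_x=1+\frac{\rho(x)}{s_x}=\frac{k+1}{k}-\frac1{ks_x}. \tag{5}$$
Then $g\in\Lambda$, and $s_xg_x=1$ for minimal $x$.

Consider a cover $x\lessdot x'$ of sign $\varepsilon$. The numbers $s_x$ and $s_{x'}$ differ by $k$ and are congruent to 1 modulo $k$, so they are coprime. Therefore
$$\varphi_e(g,0)=s_xs_{x'}(g_{x'}-g_x)=\frac{s_{x'}-s_x}{k}=\varepsilon.$$
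Finally, $\tau=\frac{k+1}{2k}$ satisfies $\tau-\frac{g_x}2=\frac1{2ks_x}$, so it lies in all the intervals. ∎

**Proof of Corollary 2.** For part 1, take $g$ from (5) with $k=1$, so that $g_x=2-1/s_x$, and take $m=2$. The facets through the origin were just checked. For a facet $y_x\le1$, we have $\varphi_e(g,m)=s_x(2-g_x)=1$. So (G) holds and Theorem 1 applies. In parts 2 and 3, condition (G) is the Gorenstein hypothesis. ∎

**Example.** For the simplex with $s=(1,2,3)$, we have $g=(1,\frac32,\frac53)$ and $m=D=2$. Up to the perturbation, $f_1=\frac12$ and $f_2=\frac14$, while $f_3=\frac16,\frac16,\frac12$ for $r_3=0,1,2$. Four remainder vectors have no valley and two have one. Theorem 1 gives $\gamma_0=1$ and $\gamma_1=2$, so $h^*=(1+z)^2+2z=1+4z+z^2$.

## 4. A series-parallel counterexample

We prove Theorem 4 by fixing a poset and letting some entries of $s$ tend to infinity. After rescaling, $h^*$ converges to an explicit cubic with non-real zeros.

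We use the following consequence of Hurwitz's theorem. If polynomials of bounded degree converge coefficientwise to a nonzero polynomial with a non-real zero, then eventually they have a non-real zero.

### Step 1. The poset

Let $d=200$ and $\kappa=d/(d+1)$. For positive integers $K,N,M$, let $A$ and $B$ be chains whose values of $s$, from bottom to top, are
$$A:\ (M,1)^{d},\ 2N,\ 2,\ 3\qquad\qquad B:\ (KN,1)^{2d},\ 2M,\ 2.$$
An exponent denotes repetition of the pair. Let $P$ be the ordinal sum
$$P=(A\sqcup B)\oplus(A\sqcup B)^{\mathrm{op}},$$
naturally labeled, where each element of the upper half keeps its value of $s$. This poset is series-parallel and has width two. Its size $n=2410$ does not depend on $K,N,M$.

For a chain $C$ and real $x$, let $F_C(x)$ count the weakly increasing assignments $y_v\in s_v^{-1}\mathbb Z\cap[0,x]$ along $C$. Let $w(x)$ be the jump of the step function $F_AF_B$ at $x$. Thus $w(x)$ counts the assignments on $A\sqcup B$ with maximum $x$, and $w$ is supported on $\frac12\mathbb Z\cup\frac13\mathbb Z$. Substituting $y\mapsto t-y$ on the upper half of $P$ gives
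$$L(t)=\sum_{x+x'\le t}w(x)w(x'). \tag{6}$$

In each chain, let $\lambda_i\in\mathbb Z_{\ge0}$ be the successive increments, starting from 0, of the entries with $s=1$. Let $\mu\in\frac12\mathbb Z_{\ge0}$ be the further increment to the entry listed as 2. Let $b\in\frac13\mathbb Z$ be the top entry of $A$, and write $|\lambda|=\sum_i\lambda_i$. Summing over the other entries gives
$$F_A(x)=\sum_{|\lambda|+\mu\le b\le x}(2N\mu+1)\prod_{i=1}^{d}(M\lambda_i+1),$$
$$F_B(x)=\sum_{|\lambda|+\mu\le x}(2M\mu+1)\prod_{i=1}^{2d}(KN\lambda_i+1).$$

### Step 2. The limit $M\to\infty$

The limits of $F_A/M^d$ and $F_B/M$ are
$$\bar F_A(x)=\sum_{|\lambda|+\mu\le b\le x}(2N\mu+1)\prod_{i=1}^d\lambda_i,\qquad
\bar F_B(x)=\sum_{|\lambda|+\mu\le x}2\mu\prod_{i=1}^{2d}(KN\lambda_i+1).$$
Let $\bar w$ be the jump function of $\bar F_A\bar F_B$, and define $\bar L$ from $\bar w$ as in (6). Then $h^*/M^{2d+2}$ converges coefficientwise to
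$$\bar h(z)=(1-z)^{n+1}\sum_t\bar L(t)z^t,$$
a polynomial of degree at most $n$.

### Step 3. Leading terms in $N$

Write $x=d+u$ and $c=\binom{2d}{d}(KN)^{d-1}$. A nonzero term of $\bar F_A$ has every $\lambda_i\ge1$, so $\bar w(d+u)=0$ for $u<0$. For $0\le u\le\frac32$, the leading terms in $N$ are as follows.

| $u$ | $0$ | $\frac13$ | $\frac12$ | $\frac23$ | $1$ | $\frac43$ | $\frac32$ |
|---|---|---|---|---|---|---|---|
| $\bar F_A$ | $1$ | $2$ | $2$ | $N$ | $4N$ | $7N$ | $7N$ |
| $\bar F_B/c$ | $3\kappa$ | $3\kappa$ | $KN$ | $KN$ | $3KN$ | $3KN$ | $\kappa K^2N^2$ |
| $\bar w/c$ | $3\kappa$ | $3\kappa$ | $2KN$ | $KN^2$ | $11KN^2$ | $9KN^2$ | $7\kappa K^2N^3$ |

*The row for $\bar F_A$.* For $u<\frac23$, all $\lambda_i$ equal 1, $\mu=0$, and $b-d\in\{0,\frac13\}$. A term containing $N$ needs $\mu\ge\frac12$, and for $u\le\frac32$ this again forces all $\lambda_i=1$, since $b-d\le\frac43$. The values $b-d=\frac23,1,\frac43$ then contribute $1$, $1+2$ and $1+2$ to the coefficient of $N$.

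*The row for $\bar F_B$.* A nonzero term needs $\mu\ge\frac12$, so
$$|\lambda|\le j:=d-1+\lfloor u+\tfrac12\rfloor.$$
Its degree in $N$ is at most $j$, with equality exactly when $\lambda$ is a 0/1 vector with $j$ ones. For such $\lambda$, the sum of $2\mu$ is 1 if $x<j+1$ and 3 otherwise. Now use $\binom{2d}{d\pm1}=\kappa\binom{2d}{d}$.

*The row for $\bar w$.* Take successive differences of the product of the first two rows.

Let $e(u)$ be the degree in $N$ of $\bar w(d+u)/c$. Since $\bar F_A$ has degree at most 1, the argument above also shows that
$$e(u)\le1+\lfloor u+\tfrac12\rfloor\qquad\text{for all }u\ge0. \tag{7}$$

### Step 4. The limit $N\to\infty$

Put $z=\zeta/N^2$. By (6),
$$\frac{\bar h(z)}{c^2z^{2d}}=\Big(1-\frac{\zeta}{N^2}\Big)^{n+1}\sum_{k\ge0}\zeta^k\sum_{u+u'\le k}\frac{\bar w(d+u)\,\bar w(d+u')}{c^2N^{2k}}. \tag{8}$$
The left side is a polynomial in $\zeta$ of bounded degree. Each inner sum is finite, and its $(u,u')$ term has order $N^{e(u)+e(u')-2k}$.

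By the table and (7), we have $e(u)\le2u$ except that $e(\frac23)=2\cdot\frac23+\frac23$. Also $e(\frac53)\le2\cdot\frac53-\frac13$, and $e(u)\le2u-1$ for $u\ge2$. So every term with $u>\frac32$ tends to zero, except possibly when $(u,u')=(\frac53,\frac23)$. That term has $k\ge3$ and $e(u)+e(u')\le5$, so it also tends to zero. The same holds with $u$ and $u'$ exchanged.

For $u,u'$ in the table with $u+u'\le k$, we have $e(u)+e(u')\le2k$. Equality holds exactly for the following pairs and their reverses.

| $k$ | pairs $(u,u')$ | limit of the inner sum |
|---|---|---|
| 0 | $(0,0)$ | $9\kappa^2$ |
| 1 | $(\frac12,\frac12),\ (0,\frac23),\ (\frac13,\frac23),\ (0,1)$ | $4K^2+(6+6+66)\kappa K$ |
| 2 | $(\frac12,\frac32),\ (\frac23,\frac23),\ (\frac23,1),\ (1,1),\ (\frac23,\frac43)$ | $28\kappa K^3+(1+22+121+18)K^2$ |
| 3 | $(\frac32,\frac32)$ | $49\kappa^2K^4$ |

Hence (8) converges coefficientwise to
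$$9\kappa^2+(4K^2+78\kappa K)\zeta+(28\kappa K^3+162K^2)\zeta^2+49\kappa^2K^4\zeta^3.$$
After the substitution $\zeta=\kappa X/K$, this becomes
$$p_K(X)=\kappa^2\,(9+78X+162X^2)+\kappa K\,X\,(2+7\kappa^2X)^2. \tag{9}$$

### Step 5. The zeros

The quadratic $9+78X+162X^2$ has the zeros
$$\frac{-13-\sqrt7}{54}=-0.2897\ldots,\qquad\frac{-13+\sqrt7}{54}=-0.1917\ldots.$$
The double zero of the second summand of (9) is
$$X_0=-\frac27\Big(\frac{201}{200}\Big)^2=-0.2885\ldots,$$
which lies strictly between them. On the open interval between those two zeros, the first summand of (9) is negative and the second is nonpositive. So $p_K$ has no zero in this interval, for any $K$.

As $K\to\infty$, the cubic $p_K/K$ converges to $\kappa X(2+7\kappa^2X)^2$, so two zeros of $p_K$ converge to $X_0$. For large $K$ they must therefore be non-real.

Fix such a $K$. By Step 4, $\bar h$ has a non-real zero for all large $N$. Fix such an $N$. By Step 2, $h^*$ has a non-real zero for all large $M$. This proves Theorem 4. ∎
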